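\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cl}{{\bf clicks}}
\newcommand{\cpc}{{\bf cpc}}
\newcommand{\score}{{\bf score}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An Approximation Scheme with Near-Optimal Exponent for\\ Stochastic Budget Optimization with Independent Keywords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An advertiser with a daily budget has to choose keywords before knowing how many clicks each will attract. For independent click counts, Muthukrishnan, P\'al and Svitkina gave a $(2+\eps)$-approximation to the best expected number of clicks. We answer two questions about their problem.
\begin{description}
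\item[Approximation] How close to the optimum can one get? We find a $(1+\eps)$-approximate integer or fractional solution in time $(N/\eps)^{O(1/\eps)}$, where $N$ is the input length. The algorithm also handles multiple slots and random prices.
\item[Running time] Can this be done much faster? There is no FPTAS unless $\mathrm{P}=\mathrm{NP}$, and no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$. Lowering the exponent to $O(1/\eps^{1-\delta})$ for any $\delta>0$ would solve {\sc 3sat} with $m$ clauses in time $2^{m^{1-\Omega(1)}}$.
\end{description}
When costs are polynomially bounded, we give an EPTAS for the integer problem.
\end{abstract}

\section{Introduction}

In search-based advertising, an advertiser bids on keywords and is charged for clicks until her budget for the day is gone. An extra keyword brings additional clicks on a quiet day. On a busy day it takes money away from cheaper keywords. Since bids are placed in advance, she has to weigh the two effects using only a forecast of the traffic.

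Muthukrishnan, P\'al and Svitkina \cite{MPS} formalized this as {\em stochastic budget optimization} (SBO). Their main technical result concerns independent keywords. We recall that model and then state our results.

\subsection{The independent model}

There are $n$ keywords and a budget $B$. Keyword $i$ has a cost per click $\cpc_i\ge0$ and a random number of clicks $\cl_i\ge0$, and these random variables are independent. A solution is a vector $b$ in $\{0,1\}^n$ ({\em integer}) or in $[0,1]^n$ ({\em fractional}). The goal is to maximize
\[
E\left[\frac{\sum_i b_i\,\cl_i}{\max\left(1,\ \sum_i b_i\,\cpc_i\,\cl_i/B\right)}\right].
\]
Distributions are listed explicitly, all numbers are rationals written in binary, and $N$ is the length of the input. We scale the costs so that $B=1$, and write $g(y)=1/\max(1,y)$. Our algorithm solves a more general problem.

\begin{definition}
{\sc Multiple-Choice SBO.} Each keyword has a list of options. An option $o$ is a joint distribution of a value $V_o\ge0$ and a cost $X_o\ge0$. Options of different keywords are independent. A solution $S$ contains at most one option per keyword. With $V_S=\sum_{o\in S}V_o$ and $X_S=\sum_{o\in S}X_o$, the goal is to maximize $F(S)=E[V_S\,g(X_S)]$.
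\end{definition}

Integer SBO has one option per keyword. An auction with several slots has one option for each possible position of the ad. Click values and random prices are covered as well.

\subsection{Our results}

It is shown in \cite{MPS} that some {\em prefix} of the keywords, sorted by cost per click, earns half of the integer optimum. This gives a $(2+\eps)$-approximation. Integer prefixes cannot do better. Take three keywords with costs per click $0$, $1$, $1+1/t$ and with exactly $1$, $t$, $1$ clicks. Every prefix earns at most $1+1/t$, while the first and third keywords together earn $2/(1+1/t)$. For several slots, \cite{MPS} observes that prefixes can be arbitrarily bad. We remove the factor 2 by a different method.

\begin{theorem}\label{thm:ptas}
For $0<\eps\le1/2$, a $(1+\eps)$-approximate solution to Multiple-Choice SBO can be found deterministically in time $(N/\eps)^{O(1/\eps)}$. The same holds for integer and for fractional SBO in the independent model.
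\end{theorem}

The exponent is close to the best possible, already in the original one-slot problem.

\begin{theorem}\label{thm:hard}
Consider integer or fractional SBO in the independent model, with only four different costs per click. Suppose that it has a $(1+\eps)$-approximation scheme with the given running time.
\begin{enumerate}
\item[(a)] Time $(N/\eps)^{O(1)}$ implies $\mathrm{P}=\mathrm{NP}$.
\item[(b)] Time $f(\eps)N^{O(1)}$, with $f$ computable, implies $\mathrm{FPT}=\mathrm{W}[1]$.
\item[(c)] Time $2^{O(1/\eps^{c})}N^{O(1/\eps^{1-\delta})}$, for constants $c>0$ and $0<\delta<1$, implies that {\sc 3sat} with $m$ clauses can be solved in time $2^{O(m^{1-\delta'})}$ for some $\delta'>0$.
\end{enumerate}
\end{theorem}

The hard instances have very large costs, with polynomially many digits. Section \ref{sec:bounded} shows that the running time in (b) is achievable for the integer problem when costs are polynomially bounded.

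\subsection{Related work}

We know of no earlier improvement on the ratio $2+\eps$. DasGupta and Muthukrishnan \cite{DM} proved approximation and hardness results for the scenario model of \cite{MPS}. Those do not apply here, because independent keywords generate exponentially many scenarios.

The closest algorithmic work is that of Li and Deshpande \cite{LD} on the expected utility of a sum of independent variables. They replace the utility by a short sum of exponentials and track the corresponding transforms of a solution. We borrow this idea. They obtain additive guarantees for bounded utilities that vanish at infinity, and multiplicative ones for certain increasing utilities. Li and Yuan \cite{LY} obtain additive guarantees by Poisson approximation. Our objective is a ratio of two dependent sums. It does not vanish for large costs, and it is sensitive to their relative sizes on every scale. Lemma \ref{lem:int} deals with this difficulty, and the lower bound exploits it.

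Our reduction tests equality by two opposite comparisons, a familiar device in parameterized complexity (see \cite{Cyg}). Part (c) of Theorem \ref{thm:hard} uses Dinur's near-linear PCP \cite{Din} and the standard grouping of variables. It does not assume the Exponential Time Hypothesis. For the use of weaker assumptions of this kind in its place, see \cite{SH}.

\subsection{Map}

Section \ref{sec:alg} gives the algorithm, Section \ref{sec:hard} the lower bounds, and Section \ref{sec:bounded} the case of bounded costs. Four proofs are in the Appendix. Constants in asymptotic notation are absolute, except that in Theorem \ref{thm:hard} they may depend on the assumed scheme.

\section{The approximation scheme}\label{sec:alg}

We assume that $1/\eps$ is an integer and find a solution of value $(1-O(\eps))\OPT$, which suffices. Unless $\OPT=0$, we can scale the values so that $\max_oF(\{o\})=1$. Then $\OPT\ge1$. Let $M\ge2$ bound the total cost of every solution in every outcome, with $\log M=N^{O(1)}$.

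\subsection{Evaluating a solution}

The evaluation scheme of \cite{MPS} carries over to options.

\begin{lemma}\label{lem:eval}
Given $S$, a number in $[F(S)/(1+\eps),F(S)]$ can be computed in time $(N/\eps)^{O(1)}$.
\end{lemma}
\begin{proof}
We have $F(S)=\sum_{o\in S}E[V_o\,g(X_o+X_{S\setminus o})]$. Add up the costs in $S\setminus o$ one at a time, truncating each partial sum to $O(\log(n/\eps))$ significant binary digits. The result underestimates $X_{S\setminus o}$ by a factor of at most $1+\eps$. The partial sums take polynomially many values, so their distributions can be tabulated. Substitute the truncated sums into the formula and divide by $1+\eps$.
\end{proof}

\subsection{Summarizing a solution}

We will estimate $F(S)$ from $O(1/\eps)$ numbers that are easy to update. A {\em test} assigns to every option two complex numbers $(\phi_o,v_o)$ of modulus at most 1. For a solution $S$ it defines
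\[
\Phi(S)=\prod_{o\in S}\phi_o,\qquad G(S)=\sum_{o\in S}v_o\prod_{o'\in S\setminus o}\phi_{o'}.
\]
Thus $|\Phi(S)|\le1$ and $|G(S)|\le n$. If $S$ and $S'$ use different keywords, then
\begin{equation}\label{eq:prod}
\Phi(S\cup S')=\Phi(S)\Phi(S'),\qquad G(S\cup S')=G(S)\Phi(S')+\Phi(S)G(S').
\end{equation}
Let $\phi_o(z)=E[e^{-zX_o}]$ and $v_o(z)=E[V_oe^{-zX_o}]$. We use two kinds of tests.
\begin{itemize}
\item The test at a complex number $z$ with real part $1/2$ uses $(\phi_o(z),v_o(z))$. By independence, it gives $G_z(S)=E[V_Se^{-zX_S}]$.
\item The test on an interval $I=[s,t]\subseteq[0,1]$ uses $(\phi_o(t),\int_s^tv_o(u)\,du)$. It gives a number $G_I(S)$.
\end{itemize}
The moduli are at most 1, because $e^{-y/2}$ and $\int_0^1e^{-ty}dt$ are both at most $g(y)$. Now write
\[
g(y)=\int_0^1e^{-ty}\,dt+r(y),\qquad F_0(S)=\int_0^1E[V_Se^{-tX_S}]\,dt,
\]
so that $F(S)=F_0(S)+E[V_S\,r(X_S)]$. The remainder $r$ decays exponentially, and a fixed set of tests handles it. The next lemma is proved in Section \ref{app:fourier}.

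\begin{lemma}\label{lem:freq}
There is an explicit set $Z$ of $O(1/\eps)$ numbers $\frac12-i\omega$, with $\omega$ rational and $|\omega|\le1/\eps$, and there are coefficients $\alpha_z$ with $\sum_z|\alpha_z|\le\eps^{-O(1)}$, such that for all $y\ge0$,
\[
\Big|r(y)-\sum_{z\in Z}\alpha_ze^{-zy}\Big|=O(\eps)\,g(y).
\]
\end{lemma}

For $F_0$ we adapt the tests to the solution. Let the grid $\mathcal T$ consist of $0$ and the numbers $1,(1+\eps)^{-1},(1+\eps)^{-2},\dots$, down to the first one below $\eps/M$. A partition of $[0,1]$ is {\em admissible} if it consists of at most $1/\eps+1$ intervals with endpoints in $\mathcal T$.

\begin{lemma}\label{lem:int}
For every solution $S$ and every admissible partition $\mathcal P$, we have $\sum_{I\in\mathcal P}G_I(S)\le F_0(S)$. For every $S$, some admissible $\mathcal P$ satisfies $\sum_{I\in\mathcal P}G_I(S)\ge F_0(S)-64\eps\,\OPT$.
\end{lemma}
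\begin{proof}
Let $\Phi_{-o}(t)=\prod_{o'\in S\setminus o}\phi_{o'}(t)$, so that $F_0(S)=\int_0^1\sum_{o\in S}v_o(t)\Phi_{-o}(t)\,dt$. The sum $\sum_IG_I(S)$ replaces $\Phi_{-o}$ on each interval by its value at the right endpoint. Since $\Phi_{-o}$ is non-increasing, the first statement follows.

For the second, we compare $S$ with a random half of itself. Let $H$ contain each option of $S$ independently with probability $1/2$. Put $\psi_o=(1+\phi_o)/2\in[1/2,1]$ and $\Psi(t)=\prod_{o\in S}\psi_o(t)=E[e^{-tX_H}]$. Since $F_0\le F$,
\begin{equation}\label{eq:half}
\OPT\ \ge\ E_H[F_0(H)]\ =\ \frac12\int_0^1\sum_{o\in S}v_o\frac{\Psi}{\psi_o}\ \ge\ \frac12\int_0^1\Psi\sum_{o\in S}v_o .
\end{equation}
Since $\phi_{o'}\le\psi_{o'}^2$ for every $o'$,
\begin{equation}\label{eq:deriv}
|\Phi_{-o}'|\ \le\sum_{o'\in S\setminus o}|\phi'_{o'}|\frac{\Psi^2}{\psi_o^2\psi_{o'}^2}\ \le\ 16\Psi^2\sum_{o'\in S}\frac{|\phi'_{o'}|}{2\psi_{o'}}\ =\ 16\,\Psi\,|\Psi'| .
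\end{equation}
We also have $|\Psi'(t)|=E[X_He^{-tX_H}]\le\min(M,1/t)$. So $\Psi$ drops by at most $\eps$ between consecutive points of $\mathcal T$. Starting at 0, repeatedly take the longest grid interval on which $\Psi$ drops by at most $2\eps$. On each interval but the last it drops by more than $\eps$, so the partition is admissible.

For $u$ in one of these intervals $[s,t]$, inequality (\ref{eq:deriv}) gives $\Phi_{-o}(u)-\Phi_{-o}(t)\le32\eps\Psi(u)$. Multiply by $v_o(u)$, sum over $o$, integrate, and apply (\ref{eq:half}).
\end{proof}

\subsection{Finding a near-optimal solution}

\begin{proof}[Proof of Theorem \ref{thm:ptas}]
We try all $(\eps^{-1}\log M)^{O(1/\eps)}$ admissible partitions $\mathcal P$. For a given $\mathcal P$, the {\em sketch} of $S$ lists $\Phi(S)$ and $G(S)$ for the $O(1/\eps)$ tests in $\mathcal P$ and $Z$. Its entries are explicit expressions in exponentials, and can be computed to any precision in polynomial time.

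Let $\delta=\eps^{c_0}/n^2$ for a large constant $c_0$. Start with a list containing the empty solution, and process the keywords in order. At keyword $i$, extend each solution in the list in all possible ways, including by nothing. Compute the sketches to within $\delta$, and round their real and imaginary parts to multiples of $\delta$. Keep one solution for each rounded sketch. A list then has at most $(n/\delta)^{O(1/\eps)}$ members. Finally, evaluate all members of all final lists by Lemma \ref{lem:eval} and return the best. The total time is $(N/\eps)^{O(1/\eps)}$.

Let $S^*$ be optimal, and let $\mathcal P$ be its partition from Lemma \ref{lem:int}. Define
\[
\widetilde F(S)=\sum_{I\in\mathcal P}G_I(S)+\mathrm{Re}\sum_{z\in Z}\alpha_zG_z(S).
\]
Lemmas \ref{lem:freq} and \ref{lem:int} give
\begin{equation}\label{eq:surr}
\widetilde F(S^*)\ge F(S^*)-O(\eps)\OPT,\qquad F(S)\ge\widetilde F(S)-O(\eps)\OPT\quad\text{for all }S.
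\end{equation}
Starting from $S^*$, for $i=1,\dots,n$ replace the part of the current solution on keywords $1,\dots,i$ by the solution kept for its rounded sketch. By induction, that part is one of the extensions examined at step $i$. By (\ref{eq:prod}), a replacement changes each value $G$ of the whole solution by $O(n\delta)$. We end with a member $S$ of the final list for which $|\widetilde F(S)-\widetilde F(S^*)|\le\eps^{-O(1)}n^2\delta\le\eps$. By (\ref{eq:surr}), $F(S)\ge(1-O(\eps))\OPT$.

For fractional SBO, let $U$ be the best value of a full bid on a single keyword, and let $b_{\min}=\eps U/\sum_iE[\cl_i]$. Give each keyword an option for every bid $(1+\eps)^{-k}\in[b_{\min},1]$. This instance has size $(N/\eps)^{O(1)}$. Round an optimal vector $b$ down to these bids or to 0. No cost increases, and each new bid is at least $b_i/(1+\eps)-b_{\min}$. So the value is still at least $\OPT/(1+\eps)-\eps U$, and $U\le\OPT$.
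\end{proof}

\section{Lower bounds}\label{sec:hard}

A {\em CSP} consists of variables, an explicitly listed alphabet, and constraints. Each constraint involves one, two or three variables and is given by its list of satisfying tuples. The CSP is {\em $\gamma$-unsatisfiable} if every assignment violates at least a $\gamma$ fraction of the constraints. We show that accuracy $\Theta(1/k)$ is enough to encode $k$ variables over any alphabet.

\begin{theorem}\label{thm:red}
There is a constant $\kappa>0$ with the following property. Suppose we are given a CSP with at most $k$ variables, and $\gamma\in(0,1]$ with $\kappa\gamma k\ge1$. In time polynomial in $k$ and the size of the CSP, we can build a number $\tau\in[3,5]$ and an independent SBO instance with four costs per click, such that:
\begin{itemize}
\item if the CSP is satisfiable, some integer solution has value at least $\tau$;
\item if it is $\gamma$-unsatisfiable, every fractional solution has value at most $\tau-\kappa\gamma/k$.
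\end{itemize}
\end{theorem}

The idea is that a keyword with a huge cost takes nearly the whole budget from keywords with much smaller costs. So the objective can compare scales, and we encode letters as scales. Agreement on one variable will be worth about $1/k^2$. The difficulty is that the mere numbers of chosen keywords have much larger effects. We cancel these effects to first order, and outweigh the rest by a concave penalty.

\subsection{Races}

A {\em race} is a sequence of {\em alarms}, each with an owner keyword and a {\em rate} in $[0,1]$. Keyword $i$ has a rational {\em reward} $w_i\in[1,3]$ and a {\em bonus} $\pi_i\in[0,1]$. There is also a base payoff $\pi_0\in[0,5]$.

When a set $S$ of keywords is played, its alarms ring independently, an alarm of rate $\lambda$ with probability $1-e^{-\lambda}$. The owner of the first ringing alarm {\em wins}, and the payoff is its reward. If nothing rings, the payoff is $\pi_0+\sum_{i\in S}\pi_i$. Let $R(S)$ be the expected payoff. All parameters of our races will be computable to any precision in polynomial time. Section \ref{app:race} proves the following.

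\begin{lemma}\label{lem:race}
Given a race and $\zeta>0$, we can build, in time polynomial in its size and $1/\zeta$, an independent SBO instance whose costs per click are $0$ and the numbers $1/w_i$, such that:
\begin{itemize}
\item for each $S$ with $\sum_{i\in S}\pi_i\le1$, some integer solution has value at least $R(S)-\zeta$;
\item every fractional solution has value at most $\max(3,\max_SR(S))+\zeta$.
\end{itemize}
\end{lemma}

\subsection{The construction}

We first make the CSP regular. Suppose it has $m$ constraints. Replace a variable that occurs in $d$ of them by $\lceil kd/m\rceil$ copies. Replace each constraint by all its versions on the copies, and let these share a weight of $k/m$ equally. Each copy now lies in constraints of total weight at most 1. Raise this total to 1 by an always-true unary constraint. We obtain variables $j=1,\dots,K$, where $k\le K\le4k$, and weights with
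\[
\sum_{e\ni j}\omega_e=1\quad\text{for every }j.
\]
Satisfiability is preserved. If the original CSP is $\gamma$-unsatisfiable, every new assignment violates weight at least $\gamma k$. To see this, read the value of each original variable from an independent random copy.

Let $\eta=1/100$. We will fix a small rational constant $\beta>0$, and then a much smaller one $\theta>0$. Constants in asymptotic notation do not depend on $\beta$ or $\theta$. The race has three kinds of keywords.
\begin{itemize}
\item For each variable $j$ and letter $u$ there is a {\em label keyword} $(j,u)$ with reward $2+\theta$. It has {\em load} 1 on the pair $(j,u)$.
\item For each constraint $e$ and satisfying tuple $\mathbf u$ there is a {\em tuple keyword} $(e,\mathbf u)$ with reward 2. It has load $\omega_e$ on $(j,u_j)$ for each $j\in e$.
\item There is one {\em blocker}, with reward 1 and bonus $1/2$.
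\end{itemize}
Label and tuple keywords are called {\em items}. Their bonuses and $\pi_0$ are chosen in Lemma \ref{lem:bonus}. The alarms form four consecutive zones, and each zone has one block per variable.

\begin{description}
\item[Zones 1 and 2] Identify these zones with $[0,1]$ and $[1,2]$. Variable $j$ has the block $[(j-1)/K,j/K]$ and its mirror image under $s\mapsto2-s$. For a block $I$ let
\[
\mu_I=\int_I\mu(s)\,ds,\qquad\text{where }\mu(s)=\frac{\eta}{1-\eta s}.
\]
To fill a block $I$ of $j$, go through the letters $u$, in increasing order in zone 1 and in decreasing order in zone 2. For each $u$, place an alarm of rate $\frac23\mu_I$ for the label keyword $(j,u)$. Follow it by an alarm of rate $\ell\mu_I$ for each tuple keyword with load $\ell>0$ on $(j,u)$. At the end of the block, give each label keyword of $j$ another alarm, of rate $\frac13\mu_I$.

\item[Zones 3 and 4] In each of these zones the blocks come in the order $j=K,\dots,1$. Block $j$ begins with a blocker alarm, of rate $\beta$ if $j=K$ and $\beta/K$ otherwise. Then each tuple keyword (in zone 3) or label keyword (in zone 4) with load $\ell>0$ on variable $j$ has an alarm of rate $\eta\ell/K$.
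\end{description}

For a set $S$, let $a_j$ and $c_j$ be the total loads of its label keywords and of its tuple keywords on variable $j$. We call $(a,c)$ the {\em profile} of $S$. The {\em reference profile} has all $a_j=c_j=1$.

Let $T$ be the total rate of the items in $S$. Its value at the reference profile is $T^*=2\eta-2\ln(1-2\eta)<0.07$. Put $x_\infty=T-T^*$. Similarly, for a blocker alarm $p$, let $x_p$ be the total rate of item alarms of $S$ before $p$, minus its reference value. These are affine functions of the profile.

At the reference profile, with the blocker present, let $\nu_p$ be the probability that $p$ is the first alarm to ring, and let $\rho$ be the probability that nothing rings. For any $S$ containing the blocker, these probabilities become $\nu_pe^{-x_p}$ and $\rho e^{-x_\infty}$. For small $\beta$ we have $\rho\ge0.9$, and $\nu_p$ lies between half the rate of $p$ and its rate. In particular, $\nu=\sum_p\nu_p\le4\beta$.

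To measure distance from the reference profile, let $a(s)=a_j$ and $c(s)=c_j$ for $s\in[0,2]$ in a block of $j$, and put
\[
A(s)=\int_0^s(a-1),\qquad C(s)=\int_0^s(c-1),\qquad \Delta=A(1)^2+C(1)^2+\int_0^1(A^2+C^2).
\]
The functions $A$ and $C$ vanish at 0 and are linear on blocks, so
\begin{equation}\label{eq:disc}
\int_0^1(A^2+C^2)=\Theta\Big(\frac1K\sum_{j=1}^K\big(A(j/K)^2+C(j/K)^2\big)\Big).
\end{equation}

\subsection{Analysis}

Call $S$ {\em moderate} if it contains the blocker and $x_\infty\le1$. Let $W(S)$ be the probability that a label keyword wins. Put $\chi=\eta^2/(3K^2)$ and
\[
\score(S)=\sum_{(e,\mathbf u)\in S}\omega_e\sum_{j\in e}\Big(2\cdot\one[(j,u_j)\in S]-a_j-\frac23\Big).
\]
The following estimate is the reason for the mirrored zones and for the choice of $\mu$. It is proved in Section \ref{app:compare}.

\begin{lemma}\label{lem:compare}
There are a number $W_0=O(1)$ and an affine function $L$ of the profile, both computable to any precision in polynomial time, with the following properties. The function $L$ vanishes at the reference profile, and its coefficients of $a_j$ and $c_j$ are $O(1/K)$. Every moderate $S$ satisfies $|L|+|x_\infty|=O(\sqrt\Delta)$ and
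\[
W(S)=W_0+L+\chi\,\score(S)+O(\Delta+K^{-2}).
\]
\end{lemma}

We use the bonuses to cancel the linear terms. Let $R_0=4-\nu+\theta W_0$, which is $4+O(\beta+\theta)$.

\begin{lemma}\label{lem:bonus}
For small enough $\beta$ and $\theta$, we can choose $\pi_0$ and the bonuses of the items so that:
\begin{enumerate}
\item[(i)] every $S$ with the reference profile has $\sum_{i\in S}\pi_i\le1$;
\item[(ii)] every $S$ that is not moderate has $R(S)\le3.7$;
\item[(iii)] every moderate $S$ has $R(S)=R_0+\theta\,(W(S)-W_0-e^{-x_\infty}L)-P(S)$, where $P(S)=\Omega(\beta\Delta)$, and $P(S)=0$ at the reference profile.
\end{enumerate}
\end{lemma}
\begin{proof}
We require, for all $S$, that
\begin{equation}\label{eq:Q}
Q:=\rho\Big(\pi_0-\frac32+\sum_{\text{items }i\in S}\pi_i\Big)=2+2x_\infty-\sum_p\nu_px_p-\theta L .
\end{equation}
The right side is affine in the profile, and the profile is a sum over items. So (\ref{eq:Q}) defines $\pi_0$ and the bonuses.

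An item of total load $\ell$ has total rate $\lambda$ between $\eta\ell/K$ and $0.1$. It contributes $O(\ell/K)=O(\lambda)$ to $L$, so its bonus is $(2+O(\beta+\theta))\lambda/\rho$. The constant term gives $\rho(\pi_0-3/2)=2-2T^*+O(\beta+\theta)$. Hence all parameters lie in the allowed ranges. At the reference profile the items have total bonus at most $3T^*/\rho<1/2$, which proves (i). We also obtain
\[
e^{-x_\infty}Q=e^{-x_\infty}\big(2+2x_\infty+O(\beta+\theta)(1+T)\big)=e^{-x_\infty}(2+2x_\infty)+O(\beta+\theta).
\]

If $S$ contains the blocker, then measuring every payoff relative to 2 gives
\begin{equation}\label{eq:R}
R(S)=2+\theta W(S)-\sum_p\nu_pe^{-x_p}+e^{-x_\infty}Q.
\end{equation}
For $x_\infty>1$ this is at most $2+4/e+O(\beta+\theta)$. If $S$ omits the blocker, nothing rings with probability $e^{O(\beta)}\rho e^{-x_\infty}$, and the bonus $1/2$ is lost. Hence
\[
R(S)\le2+\theta+e^{O(\beta)}e^{-x_\infty}(Q-\rho/2)\le2+\max_xe^{-x}(1.55+2x)+O(\beta+\theta).
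\]
The maximum equals $2e^{-0.225}<1.6$. This proves (ii).

Let $h(u)=e^u-1-u\ge0$. Substituting (\ref{eq:Q}) into (\ref{eq:R}) gives the identity in (iii), with
\[
P(S)=e^{-x_\infty}\Big[\sum_p\nu_p\,h(x_\infty-x_p)+(2-\nu)\,h(x_\infty)\Big].
\]
For the blocker alarm of block $j$, the difference $x_\infty-x_p$ equals $\eta A(j/K)$ in zone 4, and $\eta A(1)+\eta C(j/K)$ in zone 3. Both are at least $-2\eta$, and $h(u)\ge u^2/3$ for $u\ge-1$. Therefore $P(S)$ is at least $\Omega(\beta)$ times
\[
A(1)^2+(A(1)+C(1))^2+\frac1K\sum_j\Big(A(j/K)^2+\big(A(1)+C(j/K)\big)^2\Big).
\]
By (\ref{eq:disc}), this expression is $\Omega(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
For moderate $S$ we have $(1-e^{-x_\infty})L=O(\Delta)$. So the last two lemmas give
\begin{equation}\label{eq:final}
R(S)=R_0+\theta\chi\,\score(S)+O(\theta K^{-2})+O(\theta\Delta)-P(S).
\end{equation}
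Fix $\theta$ so small, compared with $\beta$, that $P(S)$ outweighs the term $O(\theta\Delta)$.

Given a satisfying assignment, let $S$ consist of the blocker and all items that agree with the assignment. This set has the reference profile, and $\score(S)=\sum_e\omega_e|e|/3=K/3$. Thus $R(S)=R_0+\theta\chi K/3+O(\theta K^{-2})$.

Now let the CSP be $\gamma$-unsatisfiable, and let $S$ be moderate. The bracket in the definition of $\score$ equals $1/3$ if $(j,u_j)$ is the unique label keyword of $j$ in $S$. Otherwise it is at most $-2/3$. Since $|e|\le3$, a tuple keyword contributes a positive amount only when the first case holds for all $j\in e$. It then contributes $\omega_e|e|/3$.

Assign to each variable its unique label in $S$ if it has one, and any letter otherwise. The positive contributions come from distinct constraints satisfied by this assignment. So $\score(S)\le(K-\gamma k)/3$, and (\ref{eq:final}) gives
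\[
R(S)\le R_0+\frac{\theta\chi K}3-\frac{\theta\eta^2\gamma}{144k}+O(\theta K^{-2}).
\]
By Lemma \ref{lem:bonus}(ii), the same bound holds for sets that are not moderate.

Apply Lemma \ref{lem:race} with $\zeta=\theta/K^2$. Let $\tau$ be a rational number below $R_0+\theta\chi K/3$ by $\Theta(\theta K^{-2})$, enough to cover the errors in the satisfiable case. Since $K^{-2}\le\kappa\gamma/k$, the theorem follows for a small enough constant $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Run the assumed scheme with $\eps=\kappa\gamma/(20k)$, and evaluate its output by Lemma \ref{lem:eval}. This distinguishes the two cases of Theorem \ref{thm:red}.

For (a), regard a {\sc 3sat} formula with $m$ clauses as a CSP, with $\gamma=1/m$ and $k=O(m)$.

For (b), reduce from $q$-{\sc clique}. Take $q$ variables ranging over the vertices, with an adjacency constraint for each pair. We can use $\gamma=1/q^2$ and $k=O(q^2)$, so $\eps$ depends only on $q$.

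For (c), we use the following theorem of Dinur \cite{Din}. There is a constant $\gamma>0$ and a polynomial-time reduction from {\sc 3sat} with $m$ clauses to CSPs with a constant alphabet and at most $m'=m\log^{O(1)}m$ variables and binary constraints. It maps satisfiable formulas to satisfiable CSPs, and all others to $\gamma$-unsatisfiable ones.

Let $k=\lceil m^{1/(2c+2)}\rceil$. Split the variables into at most $k$ groups of size at most $\lceil m'/k\rceil$, and treat each group as one variable, keeping every constraint. Then $N=2^{O(m'/k)}$ and $1/\eps=O(k)$. The total running time is $2^{O(k^c+m'/k^\delta)}$, which is $2^{O(m^{1-\delta'})}$ for some $\delta'>0$.
\end{proof}

\section{A faster scheme for bounded costs}\label{sec:bounded}

The reduction uses many different scales of cost. When there are few scales, $1/\eps$ can be removed from the exponent of $N$. Recall that $M$ bounds the total cost in units of the budget.

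\begin{theorem}\label{thm:eptas}
Integer SBO in the independent model has a $(1+\eps)$-approximation algorithm with running time $f(\eps)(\log M)^{O(1/\eps)}N^{O(1)}$, for a computable $f$. In particular, it has an EPTAS when $M=N^{O(1)}$.
\end{theorem}

The proof is in Section \ref{app:eptas}.

\section{Concluding Remarks}

Under the assumption on {\sc 3sat} in Theorem \ref{thm:hard}(c), the power of $1/\eps$ in the exponent of our scheme cannot be lowered. Smaller savings, such as a logarithmic factor, are not excluded. By Theorem \ref{thm:red}, any such saving would also apply to constant-gap CSPs with $k$ variables. We have not determined the best dependence on $\eps$ for polynomially bounded costs, or whether that case has an FPTAS.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:freq}}\label{app:fourier}

We have $r(y)=1-(1-e^{-y})/y$ for $y\le1$, and $r(y)=e^{-y}/y$ for $y\ge1$. The function $f(y)=e^{|y|/2}r(|y|)$ is continuous and piecewise smooth, with corners only at $0$ and $\pm1$. It decays exponentially, as do its derivatives. Two integrations by parts show that its Fourier transform satisfies $|\hat f(\omega)|=O(1/(1+\omega^2))$. Fourier inversion gives
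\[
r(y)=e^{-y/2}\int_{\mathbb R}\hat f(\omega)e^{i\omega y}\,d\omega\qquad(y\ge0).
\]
Let $d=1/\eps$. The range $|\omega|>d/8$ contributes $O(\eps)e^{-y/2}$, and we discard it. Cover the rest by the intervals $\pm[(k-1)/8,k/8]$ for $k=1,\dots,d$. On such an interval, $\int|\hat f|=O(k^{-2})$.

On each interval, replace $\omega\mapsto e^{i\omega y}$ by its interpolating polynomial at $q=2+\lceil2\log_2(d/k)\rceil$ equally spaced nodes, including the endpoints. The Lagrange remainder formula, applied to the real and imaginary parts, bounds the error by
\[
2\,\frac{(y/8)^q}{q!}\le2^{1-q}e^{y/4}\le(k/d)^2e^{y/4}.
\]
The total interpolation error in $r(y)$ is thus $e^{-y/4}\sum_kO(k^{-2})(k/d)^2=O(\eps)e^{-y/4}=O(\eps)g(y)$.

The result is a linear combination of the functions $e^{-(1/2-i\omega)y}$, with $\omega$ ranging over the nodes. There are $O(d+\log(d^d/d!))=O(d)$ nodes. On each interval, the absolute values of the Lagrange basis polynomials sum to at most
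\[
\sum_{j=0}^{q-1}\frac{(q-1)^{q-1}}{j!\,(q-1-j)!}\le(2e)^q=d^{O(1)}.
\]
This gives the bound on the coefficients.\qed

\subsection{Proof of Lemma \ref{lem:race}}\label{app:race}

Let the race have $n$ keywords, and let $\Gamma$ be an integer of order $n/\zeta$, with a large constant. Split each alarm into consecutive alarms with the same owner and total rate, each of rate at most $1/\Gamma$. This does not change $R$. Round the ringing probabilities, the bonuses and $\pi_0$ down to rationals, changing every $R(S)$ by at most $\zeta/2$.

Give the $t$-th alarm from the end the {\em size} $\Gamma^{3t}$. The cost of keyword $i$ is the size of its first ringing alarm, or $\pi_i/w_i$ if none of its alarms rings. Its number of clicks is $w_i$ times its cost. Add one free keyword with $\pi_0$ clicks. The instance has polynomial size, and the objective is at most $3+\pi_0\le8$ in every outcome.

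Given a fractional solution $b$, let $S$ consist of the race keywords with $b_i\ge1/\Gamma$. A race keyword $i\notin S$ has at most one alarm whose size, multiplied by $b_i$, lies in $(1/\Gamma,\Gamma)$. Some such alarm rings with probability at most $n/\Gamma$, so these outcomes contribute $O(n/\Gamma)$.

Let $\mathcal E$ be the event that a keyword outside $S$ rings an alarm of scaled size at least $\Gamma$. On $\mathcal E$ the objective is at most $3+5/\Gamma$. In all remaining outcomes, each keyword outside $S$ costs at most $1/\Gamma$, and there are two cases.
\begin{itemize}
\item Some $i\in S$ wins the race for $S$. Its scaled cost is at least $\Gamma^2$, and at least $\Gamma^2$ times that of any other keyword. The objective is $w_i+O(n/\Gamma)$.
\item No alarm of $S$ rings. The objective is at most $\pi_0+\sum_{i\in S}\pi_i+O(n/\Gamma)$.
\end{itemize}
The event $\mathcal E$ is independent of the alarms of $S$. So the value of $b$ is at most $3\Pr[\mathcal E]+(1-\Pr[\mathcal E])R(S)+O(n/\Gamma)$, which proves the upper bound.

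For the lower bound, bid fully on $S$ and the free keyword, and on nothing else. The first case is unchanged. In the second case the budget is not exceeded, so the objective equals the payoff.\qed

\subsection{Proof of Lemma \ref{lem:compare}}\label{app:compare}

Let $S$ be moderate. Since $T\ge\eta\int_0^1(a+c)$, the quantities $\int_0^1(a+c)$, $A(1)$ and $C(1)$ are all $O(1)$. For $s\in[0,2]$ put
\[
x(s)=\int_0^s\mu\,(a+c-2).
\]
At a block boundary $s$, the probability that nothing has rung yet is $(1-\eta s)^2e^{-x(s)}$. Each of $x(s)$, $x_p$ and $x_\infty$ is at least $-T^*$. So the estimates $e^{-x}=1+O(|x|)$ and $e^{-x}=1-x+O(x^2)$ hold for all of them.

\paragraph{Step 1: bounds on cubic terms.}
With integrals over $[0,1]$, we have $\int A^2a=\int A^2+A(1)^3/3=O(\Delta)$, and likewise $\int C^2c=O(\Delta)$. Integration by parts and the inequality $2|AC|\le2A^2+C^2/2$ give
\[
\int A^2c=\int A^2+A(1)^2C(1)-2\int AC(a-1)\le O(\Delta)+\frac12\int C^2a .
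\]
Symmetrically, $\int C^2a\le O(\Delta)+\frac12\int A^2c$. Hence both integrals are $O(\Delta)$. By the mirror symmetry,
\begin{equation}\label{eq:mirror}
A(2-s)=2A(1)-A(s),\qquad C(2-s)=2C(1)-C(s).
\end{equation}
It follows that $\int_0^2(A^2+C^2)(1+a+c)=O(\Delta)$. Another integration by parts gives $x(s)=\mu(s)(A(s)+C(s))+O(\sqrt\Delta)$. Therefore
\begin{equation}\label{eq:x}
\int_0^2x^2(1+a+c)=O(\Delta),\qquad x_\infty=x(2)+\eta A(1)+\eta C(1)=O(\sqrt\Delta).
\end{equation}

For a block $I$ of variable $j$ in zone 1 or 2, let $\sigma_I=(a_j+c_j)\mu_I$ be its total rate. Let $x_I^-$ and $x_I^+$ be the values of $x$ at its left and right endpoints. On $I$, the function $x$ is affine in $\int_0^s\mu$, so
\[
\int_Ix^2(a+c)\mu\ \ge\ \sigma_I\big((x_I^-)^2+(x_I^+)^2\big)/6 .
\]
Also $\sigma_I=x_I^+-x_I^-+2\mu_I$, and $\sum_I\sigma_I=O(1)$. With (\ref{eq:x}), these facts yield
\begin{equation}\label{eq:cubic}
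\sum_I\sigma_I\big(\sigma_I+|x_I^-|+1/K\big)^2=O(\Delta+K^{-2}).
\end{equation}

\paragraph{Step 2: the order inside the blocks.}
Let $W_{12}$ be the probability that a label keyword wins in zone 1 or 2. If label and tuple rates were evenly mixed inside each block, this probability would be
\[
\overline W=\int_0^2(1-\eta s)^2e^{-x}\mu a\,ds=\eta\int_0^2(1-\eta s)e^{-x}a\,ds .
\]
Lay the alarms of $S$ in a block $I$ of $j$ end to end on $[0,\sigma_I]$, with lengths equal to their rates. Given no earlier ring, the probability that a label keyword wins in $I$ is the integral of $e^{-t}$ over the label alarms. This equals
\[
a_j\mu_I-\tfrac12(a_j\mu_I)^2-J_I+O(\sigma_I^3).
\]
Here $J_I$ sums the product of the rates over all pairs consisting of a tuple alarm and a later label alarm of $S$ in $I$. For evenly mixed rates the same formula holds, with $a_jc_j\mu_I^2/2$ in place of $J_I$. Both quantities are at most $\sigma_I^2$.

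If $I$ starts at $s$, then $(1-\eta s)\mu_I=(\eta/K)(1+O(1/K))$. So the block is reached with probability $(\eta/(K\mu_I))^2(1+O(|x_I^-|+1/K))$. By (\ref{eq:cubic}),
\[
W_{12}-\overline W=\frac{\eta^2}{K^2}\sum_I\Big(\frac{a_jc_j}2-\frac{J_I}{\mu_I^2}\Big)+O(\Delta+K^{-2}).
\]
Consider a label keyword $(j,u)\in S$ and a unit of tuple load on $(j,u')$. The load precedes the closing alarm of $(j,u)$ in both blocks of $j$. It precedes the other alarm in exactly one block if $u\ne u'$, and in neither if $u=u'$. The pair therefore contributes $1-\frac23-\frac23\one[u\ne u']=\frac13(2\cdot\one[u=u']-1)$ to the sum. Adding over all pairs,
\begin{equation}\label{eq:local}
W_{12}=\overline W+\chi\,\score(S)+\tfrac23\chi\sum_jc_j+O(\Delta+K^{-2}).
\end{equation}

\paragraph{Step 3: the evenly mixed race.}
We expand $e^{-x}a=1+(a-1-x)-xA'+O(x^2a)$ inside $\overline W$. The last term contributes $O(\Delta)$, by (\ref{eq:x}). The second term contributes
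\[
L_1=\eta\int_0^2(1-\eta s)(a-1-x)\,ds .
\]
This is affine in the profile with coefficients $O(1/K)$, and integration by parts shows that it is $O(\sqrt\Delta)$.

For the third term, differentiation verifies that $(1-\eta s)x(s)=\eta(A(s)+C(s))-\eta\int_0^sx$. Moreover, (\ref{eq:mirror}) gives $\int_0^2CA'=2A(1)C(1)$ and $\int_0^2AA'=2A(1)^2$. Hence
\[
\frac1\eta\int_0^2(1-\eta s)\,xA'\,ds=2A(1)^2+2A(1)C(1)-A(2)\int_0^2x+\int_0^2Ax=O(\Delta).
\]
So $\overline W$ equals a constant plus $L_1+O(\Delta)$.

\paragraph{Step 4: the remaining zones.}
Zone 3 has no label alarms. Let $q$ be the first alarm of zone 4, and let $\rho'\le1$ be the reference probability that nothing rings before $q$. A label keyword wins in zone 4 with probability
\[
\rho'e^{-x_q}-\rho e^{-x_\infty}-\sum_{p\text{ in zone }4}\nu_pe^{-x_p},
\]
where $x_p=x_\infty-\eta A(j/K)$ for the blocker alarm of block $j$. By (\ref{eq:disc}) and (\ref{eq:x}), the quantity $x_q^2+x_\infty^2+\sum_{p\text{ in zone }4}\nu_px_p^2$ is $O(\Delta)$. Expanding the exponentials therefore gives a constant plus $L_2+O(\Delta)$, where $L_2$ collects the first-order terms. Its coefficients are $O(1/K)$, and $L_2=O(\sqrt\Delta)$ by the Cauchy--Schwarz inequality.

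Finally, $\sum_jc_j=K+KC(1)$. Put $L=L_1+L_2+\frac23\chi KC(1)$, and let $W_0$ be the sum of $\frac23\chi K$ and the constants from Steps 3 and 4. Both are given by explicit elementary expressions. The lemma now follows from (\ref{eq:local}).\qed

\subsection{Proof of Theorem \ref{thm:eptas}}\label{app:eptas}

Identify each keyword with its only option, and discard keywords that never receive clicks. Using Theorem \ref{thm:ptas} and Lemma \ref{lem:eval} with constant accuracy, scale the values so that $1\le\OPT\le4$. Lemmas \ref{lem:freq} and \ref{lem:int} do not depend on the scaling. Put $\ell_i=E[\min(1,X_i)]$.

We first show that some near-optimal set has small total weight. Sort an optimal set by cost per click. Let $S$ be its shortest initial segment with $\sum_{i\in S}\ell_i\ge2\ln(e/\eps)$, or the whole set if there is no such segment.

In the first case, $E[e^{-X_i}]\le1-\ell_i/2$ gives $\Pr[X_S<1]\le e\,E[e^{-X_S}]\le\eps$. Let $w$ be the ratio of value to cost of the last keyword in $S$. When $X_S\ge1$, the set $S$ earns at least $w$, and the omitted keywords cannot raise this. Otherwise they add at most $w$. So $\OPT\le F(S)+\eps w$ and $F(S)\ge(1-\eps)w$. In both cases, $F(S)\ge(1-O(\eps))\OPT$.

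Split $S$ into $O(\log(1/\eps))$ groups, each of which is a singleton or has $\sum\ell_i\le1/2$. For a member $i$ of a group, the other members together cost less than 1 with probability at least $1/2$. Since $g(y+1)\ge g(y)/2$, the sum of $F(\{i\})$ over the group is at most $4\,\OPT$. Thus $\sum_{i\in S}(\ell_i+F(\{i\}))=O(\log(1/\eps))$.

Guess the partition that Lemma \ref{lem:int} provides for $S$. With the product (\ref{eq:prod}), sketches lie in a commutative algebra of dimension $O(1/\eps)$, whose unit 1 is the sketch of the empty set. The maximum of $|\Phi|+|G|$ over the tests is a submultiplicative norm. Write the sketch of $\{i\}$ as $1+u_i$. Since $|1-e^{-zX}|\le\min(2,|z|X)$ when $\mathrm{Re}\,z\ge0$, we have $\|u_i\|\le O(\ell_i/\eps)+F(\{i\})$. Hence there is $D=O(\eps^{-2})$ that bounds both $\sum_{i\in S}\|u_i\|$ and every single $\|u_i\|$. The interval tests give $\|u_i\|=\Omega(\eps F(\{i\}))$, so the directions $u_i/\|u_i\|$ can be approximated in polynomial time.

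Let $\delta=e^{-c_1D}$ for a large constant $c_1$. Divide the possible directions into $J$ classes of diameter at most $\delta$, where $J$ depends only on $\eps$. Call $i$ {\em small} if $\|u_i\|<\delta/J$, and {\em large} otherwise; testing this up to a factor 2 suffices. Classify the small keywords by direction. Classify the large ones so that their vectors $u_i$ differ by at most $\delta^2/J$ within a class.

Guess how many members $S$ has in each large class; there are $O(DJ/\delta)$ in all. Also guess, to within $\delta/J$, the total norm of its members in each small class. The number of guesses depends only on $\eps$. Greedily choose a set $S'$ with the same counts, and with the same total norms up to $O(\delta/J)$.

The large members of $S$ and $S'$ can be paired with total difference $O(D\delta)$. Over the small members, the sums $\sum u_i$ differ by $O(D\delta)$, and in each set $\prod(1+u_i)$ is within $e^{O(D)}\delta$ of $\exp(\sum u_i)$. So the two sketches differ by at most $e^{O(D)}\delta$, and $|\widetilde F(S')-\widetilde F(S)|\le\eps$. By (\ref{eq:surr}), with $S$ in place of $S^*$, we get $F(S')\ge(1-O(\eps))\OPT$.

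Evaluating all candidates by Lemma \ref{lem:eval} gives the stated running time. The last assertion of the theorem holds because $(\log N)^t\le t^{O(t)}N$ for $t\ge2$.\qed

\end{document}
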